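\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cH{\mathcal{H}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cI{\mathcal{I}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\fh{\mathfrak{h}}
\newcommand\Tr{\operatorname{Tr}}

\title{Exponential spin relaxation at every coupling\\ in quantum electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
We consider a $\frac12$-spin particle in a nonzero constant magnetic field, coupled to massless photons which are initially in the vacuum. We prove that the spin converges exponentially fast to its ground state value, for every nonzero value of the coupling constant. The ultraviolet cutoff is even and analytic in a strip, a Gaussian for instance, and no Fermi golden rule is assumed. The bound is uniform over all pulse sequences preparing the state, and it extends to every finite family of spins with a unique ground state. The correlations of the vacuum decay only like $t^{-4}$. The exponential rate comes from the Huygens principle.
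\end{abstract}

\parindent=0pt
\parskip 5pt

\section{Introduction and statement of the result.}\label{s1}

\subsection{Introduction.}

In Bloch's theory of nuclear magnetic resonance \cite{BL}, a spin moved away from equilibrium comes back exponentially fast, and the damping terms responsible for this are put in by hand. One would like to deduce this law from a Hamiltonian. The simplest candidate in quantum electrodynamics describes a $\frac12$-spin particle fixed at the origin, placed in a constant magnetic field and coupled to the quantized field \cite{CTD01,Reu}. Its Hamiltonian $H(g)$ acts in $\cH_{ph}\otimes\cH_{sp}$ and depends on a coupling constant $g$. It is recalled in Section 2.

Let $\Psi_0$ be the photon vacuum. For a spin observable $\sigma$, Amour and Nourrigat \cite{AN} study the matrix $\sigma_0(S(t,\sigma))$ defined by:
$$\langle a,\sigma_0(S(t,\sigma))b\rangle=\langle\Psi_0\otimes a,\,e^{itH(g)}(I\otimes\sigma)e^{-itH(g)}\,\Psi_0\otimes b\rangle,\qquad a,b\in\cH_{sp}.$$
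They show, under the Fermi golden rule, that it remains within $O(g^2)$ of a Lindblad (GKLS) evolution at all times. The Lindblad evolution converges exponentially fast. They observe that experiments suggest the same behavior for the exact evolution, and they leave open both this rate and the existence of the limit.

The purpose of this article is to answer these two questions, without any smallness assumption. Let the external field be nonzero and let the ultraviolet cutoff be Gaussian, or more generally satisfy hypothesis (A) below. We prove that, for {\sl every} $g\neq0$, the operator $H(g)$ has a unique ground state $\Psi_{gs}$ and there are $C,\gamma>0$ such that:
\be\label{main}\big\Vert\sigma_0(S(t,\sigma))-\langle\Psi_{gs},(I\otimes\sigma)\Psi_{gs}\rangle I\big\Vert\le C\Vert\sigma\Vert e^{-\gamma t},\qquad t\ge0.\ee

Relaxation to the ground state was put forward as a nonperturbative problem by H\"ubner and Spohn \cite{H-S}. The closest earlier result is due to De Roeck and Kupiainen \cite{DRK}. For massless spin-boson models at small coupling and under the Fermi golden rule, they obtain convergence with a power rate tied to the decay of the field correlations. Asymptotic completeness follows in the same regime \cite{DRGK}. At positive temperature and small coupling, resonance theory gives exponential rates \cite{JP,Mer}. Ergodicity at positive temperature and arbitrary coupling is proved in \cite{KMS} for a small tunneling term. For a harmonically bound particle in the dipole approximation, the dynamics can be computed explicitly \cite{Ar}. We know of no earlier proof of an exponential rate for a spin coupled to a massless field at zero temperature and arbitrary coupling.

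Estimate (\ref{main}) may seem to conflict with the positivity of the energy. A survival amplitude cannot decay exponentially \cite{Kh}, nor can an observable converge exponentially to an extremal point of its spectrum \cite{FL}. The resulting power tails are visible in the rotating wave approximation (see, e.g., \cite{Dav}). These obstructions do not apply here, because the limit in (\ref{main}) is an average in a state where the spin is entangled with the field.

The main step of the proof shows that convergence without any rate already implies exponential convergence. The model for this step is the theorem of Morawetz \cite{Mor}, by which uniform local decay and the Huygens principle imply exponential decay for the wave equation. We use the noise and dissipation kernels of Feynman and Vernon \cite{FV}, and we resum the Dyson series over time blocks as in \cite{DRK}. In \cite{DRK} the interaction between blocks is small. Here it is large but bounded, and it is overcome by the loss of memory inside long blocks.

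\subsection{The commutator of the free field and the results.}

Throughout the paper, the ultraviolet cutoff $\chi$ is a real function in ${\cal S}(\R)$ with $\chi(0)\neq0$.

{\it Noise and dissipation.} Up to a constant, the vacuum correlation of a component of the free magnetic field at the origin is:
$$\int_0^\infty\omega^3\chi(\omega)^2e^{-i\omega t}\,d\omega .$$
Its real part is equivalent to $6\chi(0)^2t^{-4}$ for every cutoff. Its imaginary part is the commutator of the field at two times. If $\chi$ is even, which means that $\chi(|k|)$ is smooth at $k=0$, the commutator decreases rapidly. This is the Huygens principle. The commutator decreases exponentially under the following hypothesis:
$$\chi\ \hbox{is even, and holomorphic in a strip }|{\rm Im}\,z|<\kappa\hbox{ where }|\chi(z)|\le C(1+|z|)^{-3}.\leqno (A)$$
Hypothesis (A) holds for a Gaussian. It also holds when $\chi(|k|)$ is the Fourier transform of a smooth radial function with compact support. Zeros of $\chi$ are allowed, even at the Larmor frequency.

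{\it Molecules and prepared states.} We allow $P\ge1$ spins fixed at distinct points, with an arbitrary spin Hamiltonian $H_{mag}$. Let $\Pi_0$ be the projection on $\Psi_0$. A density matrix $\varrho$ on $\cH_{ph}\otimes\cH_{sp}$ is called {\it prepared} if it is obtained as follows. The system starts at some time $-t_0\le0$ in a state $\Pi_0\otimes\rho$ and evolves with $H(g)$ until time $0$. At finitely many instants of $[-t_0,0]$, a completely positive trace preserving map is applied to the spins. The duration $t_0$ and the number of these pulses are arbitrary.

The first result concerns the model of \cite{AN}.

\begin{prop}\label{unique} Let $P=1$ and $H_{mag}=\beta\sigma_3$ with $\beta>0$. For every $g\ne0$, the operator $H(g)$ has a ground state, which is unique up to a phase.
\end{prop}

Uniqueness is proved in Section 3. Existence at every coupling is known for such models \cite{Ge}, and it is recovered in Section 4 for all $P$. We now state the main result. We denote by $\Vert\cdot\Vert_1$ the trace norm.

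\begin{theo}\label{T-princ} Let $P\geq 1$ and $g\neq0$, and suppose that the normalized ground state $\Psi_{gs}$ of $H(g)$ is unique up to a phase. Set $\rho_{gs}=\Tr_{ph}|\Psi_{gs}\rangle\langle\Psi_{gs}|$ and:
$$\delta(t)=\sup_{\varrho\ {\rm prepared}}\big\Vert\Tr_{ph}\big(e^{-itH(g)}\varrho\,e^{itH(g)}\big)-\rho_{gs}\big\Vert_1 .$$
(i) Under hypothesis (A), there are $C,\gamma>0$ such that $\delta(t)\le Ce^{-\gamma t}$ for all $t\ge0$.

(ii) If $\chi$ is even, then $\delta(t)=O(t^{-q})$ for every $q>0$.

(iii) In all cases, $\delta(t)=O(t^{-q})$ for some $q>0$.
\end{theo}

Estimate (\ref{main}) follows from Proposition \ref{unique} and point (i). The next statement concerns the linear response and the absorption line shape. We write $X(t)=e^{itH(g)}Xe^{-itH(g)}$ and $E_0=\inf{\rm spec}\,H(g)$.

\begin{coro}\label{response} Under the hypotheses of Theorem \ref{T-princ} (i), there is $C>0$ such that all spin observables $X,Y$ satisfy:
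$$|\langle\Psi_{gs},[X(t),Y]\Psi_{gs}\rangle|\le C\Vert X\Vert\,\Vert Y\Vert e^{-\gamma|t|},\qquad t\in\R.$$
If $X$ is selfadjoint, the spectral measure of $H(g)-E_0$ in the vector $X\Psi_{gs}$ has on $(0,\infty)$ a density which extends to an odd holomorphic function in the strip $|{\rm Im}\,z|<\gamma$.
\end{coro}

The Theorem and the Corollary are proved in Section 5. The constants depend on all the parameters of the model. They are not explicit, since one step relies on compactness. Nothing is claimed when the ground state is degenerate, as it is for one spin with $\beta=0$.

\section{The model.}\label{s2}

{\it Photons.} The space $\cH_{ph}$ is the symmetric Fock space over the fields $f\in L^2(\R^3,\C^3)$ such that $k\cdot f(k)=0$, and $H_{ph}={\rm d}\Gamma(|k|)$. Scalar products are antilinear on the left, and $\phi(v)=a(v)+a^\star(v)$. The $j$-th component of the magnetic field at $x$ is $\phi(B_{jx})/\sqrt2$, where:
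$$B_{jx}(k)=\frac{i\chi(|k|)|k|^{1/2}}{(2\pi)^{3/2}}\,e^{-ik\cdot x}\,\frac{k\times e_j}{|k|}.$$

{\it Spins.} The spins sit at distinct points $x_1,\dots,x_P$, and $\cH_{sp}=(\C^2)^{\otimes P}$. For $\alpha=(\lambda,j)$, let $G_\alpha$ be the Pauli matrix $\sigma_j$ acting on the factor $\lambda$. The operator $H_{mag}$ is any selfadjoint element of $\cL(\cH_{sp})$. We omit identity factors in tensor products.

{\it The Hamiltonian.} We fix $g\neq0$ and set:
\be\label{H}H=H(g)=H_{ph}+H_{mag}+\sum_\alpha\phi(v_\alpha)G_\alpha,\qquad v_\alpha=\frac g{\sqrt2}B_{jx_\lambda}.\ee
This operator is selfadjoint on $D(H_{ph})\otimes\cH_{sp}$ and bounded below. The free correlations are:
\be\label{ND}\langle e^{it|k|}v_\alpha,v_{\alpha'}\rangle=\int_0^\infty e^{-i\omega t}J_{\alpha\alpha'}(\omega)\,d\omega=N_{\alpha\alpha'}(t)-iD_{\alpha\alpha'}(t),\ee
where the matrices $N$ and $D$ are real and:
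$$J_{\alpha\alpha'}(\omega)=\frac{g^2\omega^3\chi(\omega)^2}{2(2\pi)^3}\int_{S^2}\cos\big(\omega\theta\cdot(x_\lambda-x_{\lambda'})\big)(\delta_{jj'}-\theta_j\theta_{j'})\,d\theta.$$
Set $O=\{\omega>0:\chi(\omega)\neq0\}$. This open set contains an interval $(0,\omega_0)$.

\begin{lemm}\label{L-J} The matrix $J(\omega)$ is positive definite for $\omega\in O$. The kernels $N(t)$ and $D(t)$ are $O(t^{-4})$. If $\chi$ is even, $D$ decreases faster than any power. Under (A), $D$ decreases exponentially.
\end{lemm}

{\it Proof.} If a nonzero vector $(c_\lambda)\in(\C^3)^P$ lies in the kernel of $J(\omega)$, then $\sum_\lambda e^{-i\omega\theta\cdot x_\lambda}\theta\times c_\lambda=0$ on $S^2$. Choose orthonormal vectors $e,e'$ such that the numbers $e'\cdot x_\lambda$ are distinct. By analyticity, the identity holds for $\theta=\pm e\cosh y+ie'\sinh y$. Let $\lambda$ maximize $e'\cdot x_\lambda$ among the indices with $c_\lambda\ne0$. Letting $y\to+\infty$ gives $(\pm e+ie')\times c_\lambda=0$ for both signs. Hence $c_\lambda=0$, a contradiction.

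The formula for $J$ defines a Schwartz function on $\R$ which is $O(\omega^3)$ at $0$. Four integrations by parts give the bound $O(t^{-4})$. If $\chi$ is even, then $J$ is odd and $D(t)=\frac1{2i}\int_\R e^{i\omega t}J(\omega)d\omega$. Under (A), one shifts the contour. $\Box$

{\it Reduction.} Only the photons in the closed span of the functions $e^{it|k|}v_\alpha$ are coupled to the spins. The other ones evolve freely, and they are in their vacuum in all prepared states and all ground states. We discard them. The map $\sum f_\alpha(|k|)v_\alpha\mapsto J^{1/2}f$ then identifies the one photon space with:
$$\fh=L^2(O,\C^{3P}).$$
Now $H_{ph}={\rm d}\Gamma(\omega)$, and $v_\alpha(\omega)$ is the column $\alpha$ of the smooth invertible matrix $J(\omega)^{1/2}$. Note that $v_\alpha/\omega\in\fh$. We set $\cH=\cH_{ph}\otimes\cH_{sp}$ and $\cD=C_c^\infty(O,\C^{3P})$.

{\it Domains.} Let $\cQ=D(H_{ph}^{1/2})\subset\cH$, with the graph norm. The group $e^{itH}$ is uniformly bounded on $\cQ$. The operators $a(h)$ and $a^\star(h)$ map $\cQ$ into $\cH$ with norm at most $C\Vert h\Vert_\omega$, where $\Vert h\Vert_\omega=\Vert(1+\omega^{-1/2})h\Vert$. We call {\it monomial} a product:
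\be\label{monom}A=G_{\alpha_1}(t_1)\cdots G_{\alpha_p}(t_p),\qquad p\ge0.\ee
The monomials span a $\star$-algebra $\mathfrak A$ containing $X(t)$ for every spin observable $X$. Since $[H,G_\alpha]\in\cL(\cQ,\cH)$, a monomial is a Lipschitz function of $(t_1,\dots,t_p)$ with values in $\cL(\cQ,\cH)$. It is also bounded on $\cQ$. The constants in these two statements depend only on $p$.

\begin{lemm}\label{L-irr} A closed subspace of $\cH$ invariant under all $G_\alpha$ and all $e^{itH}$ is $\{0\}$ or $\cH$.
\end{lemm}

{\it Proof.} Its projection has the form $\pi\otimes I$ and commutes with $H$. Taking the partial traces of $H$ and $HG_\alpha$ over the spins, we see that $\pi$ commutes with $H_{ph}$, and with $\phi(v_\alpha)$ on the core $D(H_{ph})$. Thus it commutes with the Weyl operators of the real span of the $e^{it\omega}v_\alpha$. This span is dense. Indeed, if ${\rm Re}\langle h,e^{it\omega}v_\alpha\rangle=0$ for all $t$ and $\alpha$, then the functions $\overline h\cdot v_\alpha$, which are carried by $(0,\infty)$, all vanish, and $h=0$. The Fock representation is irreducible, so $\pi$ is $0$ or $I$. $\Box$

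\section{Uniqueness of the ground state.}\label{s3}

In this section $P=1$ and $H_{mag}=\beta\sigma_3$. Then $J$ is scalar and $v_j=v\,e_j$ with $v\in L^2(O)$. We use a random loop expansion. Such expansions go back to T\'oth \cite{To} for the Heisenberg ferromagnet, and a related representation of retarded spin interactions is used numerically in \cite{We}.

We first add an independent fourth field. Let $H_4={\rm d}\Gamma(\omega)+\phi(v)$ act in the Fock space over $L^2(O)$. Since $v/\omega\in L^2$, it has a ground state $\Psi_4$, which is a coherent state and is not orthogonal to the vacuum. Set $H'=H+H_4$. With $\sigma_4=I$, the interaction in $H'$ is $\sum_{j=1}^4\phi(v_j)\sigma_j$, and:
\be\label{swap}\sum_{j=1}^4(\sigma_j)_{ab}(\sigma_j)_{cd}=2\delta_{ad}\delta_{cb}.\ee
Let $\Xi$ be the product of $\Psi_0$ with the spin down vector. Let $\Xi'$ be the product of $\Xi$ with the vacuum of the fourth field, and let $\Pi$ be the projection on $\Xi'$.

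\begin{lemm}\label{L-loop} Let $\xi'=X_qe^{-u_qH'}\cdots X_1e^{-u_1H'}\Xi'$, where the $X_i$ are spin operators and $u_i\ge0$. Set $u=\sum u_i$. Then:
$$\lim_{t\to\infty}\frac{\langle\xi',e^{-t(H'+2\beta\Pi)}\xi'\rangle}{\langle\Xi',e^{-(t+2u)H'}\Xi'\rangle}=0.$$
\end{lemm}

{\it Proof.} We expand both terms in powers of the interaction, on the time interval $[-u,t+u]$, and apply Wick's theorem. The series converge, since a product of $n$ fields applied to the vacuum has norm at most $C^n\sqrt{n!}$. We obtain sums over finite sets $\Gamma$ of pairs $s<s'$. Each pair is a photon emitted at $s$ and absorbed at $s'$, and it carries the factor:
$$w(s'-s)=\int e^{-(s'-s)\omega}v(\omega)^2d\omega\ge0.$$
By (\ref{swap}), each pair also gives a factor $2$ and reconnects the spin indices: a path arriving at $s$ continues from $s'$, and conversely. The interval is thus cut into one open path, from $-u$ to $t+u$, and some closed loops.

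In the denominator, the open path contributes $e^{\beta\ell_0}$, where $\ell_0$ is its length. A loop of length $\ell$ contributes $2\cosh\beta\ell$. The weight of $\Gamma$ is therefore:
$$e^{\beta(t+2u)}\,z(\Gamma)\prod_{\rm pairs}4w(s'-s),\qquad z(\Gamma)=2^{-|\Gamma|}\prod_{\rm loops}(1+e^{-2\beta\ell}).$$

In the numerator, we include $2\beta\Pi$ in the unperturbed operator. It acts only on the set $\cR\subset[0,t]$ of times covered by no pair, and there it replaces $\beta\sigma_3$ by the constant $\beta$. The set $\cR$ lies on the open path, since no jump crosses a point of $\cR$. So the contribution of the open path is at most $e^{\beta\ell_0-2\beta|\cR|}$, times the norms of the operators $X_i$, $X_i^\star$ lying on it. At most $2q$ loops carry such operators. Each of them contributes at most $2e^{\beta\ell}\le4\cosh\beta\ell$, times the corresponding norms. The ratio in the Lemma is thus at most:
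$$C\,\mathbb E\big[z\,e^{-2\beta|\cR|}\big]\big/\mathbb E[z],$$
where $C$ is independent of $t$ and $\mathbb E$ refers to the Poisson process of pairs with intensity $4w(s'-s)\,ds\,ds'$.

Adding a pair either splits one path in two or merges two paths. In both cases the product over the loops is multiplied by at most $2$, because $(1+x)(1+y)\le2(1+xy)$ for $x,y\in[0,1]$. Hence $z$ is a decreasing function of $\Gamma$, while $e^{-2\beta|\cR|}$ is increasing. By the Harris inequality \cite[Theorem 20.4]{LP}, bounded increasing and decreasing functions of a Poisson process are negatively correlated. So the ratio is at most $C\,\mathbb E[e^{-2\beta|\cR|}]$.

This bound only increases if the process is extended to all pairs of real times. The extended process is stationary and ergodic. A given time is uncovered with probability $\exp(-4\int_0^\infty s\,w(s)ds)=\exp(-4\Vert v/\omega\Vert^2)>0$. Therefore $|\cR|\to\infty$ almost surely. $\Box$

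{\it Proof of uniqueness in Proposition \ref{unique}.} If the ground space of $H$ has dimension at least two, it contains a vector $\psi\ne0$ orthogonal to $\Xi$. Let $E_0'=\inf{\rm spec}\,H'$. Then $\psi'=\psi\otimes\Psi_4$ satisfies $(H'+2\beta\Pi)\psi'=E_0'\psi'$. By Lemma \ref{L-irr}, the vectors $X_qe^{-u_qH}\cdots X_1e^{-u_1H}\Xi$ are total in $\cH$. So one of the vectors $\xi'$ of Lemma \ref{L-loop} is not orthogonal to $\psi'$. For this vector, the numerator is at least $ce^{-tE_0'}$ with $c>0$. The denominator is at most $e^{-(t+2u)E_0'}$. This contradicts the Lemma. $\Box$

\section{Convergence without a rate.}\label{s4}

We return to the general Hamiltonian (\ref{H}). Section 5 needs the following statement at arbitrary coupling, and we give a complete proof of it.

\begin{prop}\label{mixing} The operator $H$ has a ground state. If it is unique up to a phase, then for all $A\in\mathfrak A$ and $\psi,\psi'\in\cH$:
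$$\lim_{t\to+\infty}\langle\psi',A(t)\psi\rangle=\langle\Psi_{gs},A\Psi_{gs}\rangle\langle\psi',\psi\rangle.$$
\end{prop}

Since the radiated energy is finite, the spins eventually stop emitting at the frequencies in $O$ (Lemma \ref{L-asy}). This is the mechanism used for a classical charge in \cite{KSK}, and we express it with the usual asymptotic fields \cite{FGS}. Causality and analyticity, in the spirit of the Reeh--Schlieder theorem \cite{RS}, then show that no monomial can lower the energy at late times (Lemma \ref{L-silent}). Finally, a photon number bound (Lemma \ref{L-number}) produces limit states in $\cH$.

{\it Notations.} Let $\cI$ be the set of bounded operators $X$ such that $Xe^{-itH}\to0$ strongly as $t\to+\infty$. It is a norm closed left ideal, stable under right multiplication by bounded functions of $H$. For $f\in C_c^\infty(\R)$, set:
$$\check f(s)=\frac1{2\pi}\int e^{is\omega}f(\omega)\,d\omega,\qquad X[f]=\int\check f(s)X(s)\,ds.$$
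By dominated convergence, $X\in\cI$ implies $X[f]\in\cI$. The letters $\Delta,\Delta',F$ denote compact intervals, and $E_\Delta$ is the spectral projection of $H$. As usual, $E_{\Delta'}X[f]E_\Delta$ vanishes if $\Delta-\Delta'$ does not meet ${\rm supp}f$, and it equals $E_{\Delta'}XE_\Delta$ if $f=1$ near $\Delta-\Delta'$.

We say that $X$ is {\it silent} on an open set $O'\subset\R$ if $X[f]\in\cI$ for all $f\in C_c^\infty(O')$. This property is local in $O'$, by partitions of unity. It is equivalent to:
\be\label{silent}E_{\Delta'}XE_\Delta\in\cI\quad\hbox{whenever }\Delta-\Delta'\subset O'.\ee
One implication follows by taking $f=1$ near $\Delta-\Delta'$. For the other one, cut the energy axis into short intervals. Then $X[f]E_\Delta$ is a finite sum of terms $Y[f]$, with $Y\in\cI$ by (\ref{silent}).

For $h\in\cD$, set $f^h_\alpha=2\pi\,\overline h\cdot v_\alpha$ and $c^h_\alpha=\check f^h_\alpha$. Since $J^{1/2}$ is invertible, every family of functions in $C_c^\infty(O)$ is of the form $(f^h_\alpha)$, with $h$ supported in the union of their supports. The Heisenberg equation reads:
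$$\frac d{dt}\,e^{itH}a(e^{-it\omega}h)e^{-itH}=-i\sum_\alpha c_\alpha^h(t)G_\alpha(t).$$
Therefore the following operators, defined on $\cQ$, do not depend on $t$:
\be\label{apm}a_\pm(h)=e^{itH}a(e^{-it\omega}h)e^{-itH}-i\sum_\alpha\int_t^{\pm\infty}c^h_\alpha(s)G_\alpha(s)\,ds.\ee
They satisfy $e^{itH}a_\pm(h)e^{-itH}=a_\pm(e^{it\omega}h)$. In particular $(a_-(h)E_\Delta)[f]=a_-(\overline fh)E_\Delta$. It follows that, if $h$ is supported in the interior of $F$:
\be\label{lower}E_{\Delta'}a_-(h)=E_{\Delta'}a_-(h)E_{\Delta'+F}\quad\hbox{on }\cQ,\ee
and the right hand side is a bounded operator.

\begin{lemm}\label{L-asy} For $h\in\cD$ and $\psi\in\cQ$, one has $a_\pm(h)e^{-itH}\psi\to0$ as $t\to+\infty$. Each $G_\alpha$ is silent on $O$.
\end{lemm}

{\it Proof.} Let $(h_i)$ be a finite orthonormal family in $\cD$. For all $s$:
$$\sum_i\Vert a(\omega^{1/2}e^{-is\omega}h_i)e^{-isH}\psi\Vert^2\le\Vert H_{ph}^{1/2}e^{-isH}\psi\Vert^2\le C\Vert\psi\Vert_\cQ^2.$$
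Letting $s\to\pm\infty$, we see that the antilinear map $h\mapsto a_\pm(\omega^{1/2}h)\psi$ is Hilbert--Schmidt, hence compact. Since $\omega^{-1/2}e^{it\omega}h$ tends weakly to $0$, we get $\Vert a_\pm(h)e^{-itH}\psi\Vert=\Vert a_\pm(e^{it\omega}h)\psi\Vert\to0$. The last statement follows from $a_+(h)-a_-(h)=-i\sum_\alpha G_\alpha[f^h_\alpha]$. $\Box$

\begin{lemm}\label{L-Hardy} Let $Y(s)$, $s\in\R$, be a bounded family in $\cL(\cH)$, norm continuous outside a finite set. Suppose that $Y(s)\in\cI$ for $s$ in a half line, and that $\int\check f(s)Y(s)ds\in\cI$ for all test functions $f$ supported in some nonempty open interval. Then $Y(s)\in\cI$ at every point of continuity.
\end{lemm}

{\it Proof.} Let $\varphi$ be a continuous linear form on $\cL(\cH)$ vanishing on $\cI$. The bounded function $\varphi(Y(s))$ vanishes on a half line, and its Fourier transform vanishes on an interval. Multiply it by $\check f_0$, where $f_0\ne0$ is a test function supported close to $0$. We obtain an $L^2$ function with the same two properties. Up to a phase factor, its Fourier transform is the boundary value of a function in a Hardy space, so it vanishes identically. The zeros of $\check f_0$ are isolated, hence $\varphi(Y(s))=0$ at all points of continuity. We conclude with the Hahn--Banach theorem. $\Box$

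\begin{lemm}\label{L-silent} Every monomial is silent on $(0,\infty)$.
\end{lemm}

{\it Proof. Step 1.} We show that if the monomial (\ref{monom}) is silent on $O'$, then $[G_\alpha(s),A]$ is silent on $O'+O$ for all $s\le\min t_i$.

The first term in (\ref{apm}) with $t=t_i$ commutes with $G_{\alpha_i}(t_i)$. The Leibniz rule thus gives, on $\cQ$:
$$[a_-(h),A]=i\sum_\alpha\int c^h_\alpha(s)R_\alpha(s)\,ds,$$
$$R_\alpha(s)=\sum_{i\,:\,t_i>s}G_{\alpha_1}(t_1)\cdots[G_\alpha(s),G_{\alpha_i}(t_i)]\cdots G_{\alpha_p}(t_p).$$
Take $\eta>0$, $[\lambda-2\eta,\lambda+2\eta]\subset O'$ and $F=[\omega_1-\eta,\omega_1+\eta]\subset O$. Suppose that $\Delta-\Delta'$ lies within distance $\eta$ of $\lambda+\omega_1$, and that $h$ is supported in the interior of $F$. Then $\Delta-(\Delta'+F)\subset O'$. By (\ref{lower}) and (\ref{silent}), $E_{\Delta'}a_-(h)AE_\Delta\in\cI$. By Lemma \ref{L-asy}, $E_{\Delta'}Aa_-(h)E_\Delta\in\cI$.

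Lemma \ref{L-Hardy} therefore applies to $Y(s)=E_{\Delta'}R_\alpha(s)E_\Delta$, which vanishes for $s>\max t_i$. The required norm continuity comes from the Lipschitz property of monomials. Since $R_\alpha(s)=[G_\alpha(s),A]$ for $s<\min t_i$, the claim follows, the case $s=\min t_i$ being obtained by continuity.

{\it Step 2.} Let $O'$ be the largest open set on which all the $G_\alpha$ are silent. It contains $O$. Each $G_\alpha$ is a multiple of the commutator of two others, so Step 1 gives $O'+O\subset O'$. As $O\supset(0,\omega_0)$, we obtain $O'\supset(0,\infty)$.

{\it Step 3.} We argue by induction on the degree. Let $A$ be a monomial silent on $(0,\infty)$, and let $\Delta-\Delta'\subset(\eta,\infty)$ with $\eta>0$. Set:
$$Y_1(s)=E_{\Delta'}G_\alpha(s)AE_\Delta,\qquad Y_2(s)=E_{\Delta'}AG_\alpha(s)E_\Delta.$$
By Step 2, $\int\check fY_2\,ds\in\cI$ if ${\rm supp}f\subset(0,\infty)$. If ${\rm supp}f\subset(-\infty,\eta)$, choose $F\subset(-\infty,\eta)$ containing ${\rm supp}f$ in its interior. Since $\Delta-(\Delta'+F)\subset(0,\infty)$, we have:
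$$\int\check fY_1\,ds=E_{\Delta'}G_\alpha[f]\,E_{\Delta'+F}AE_\Delta\in\cI.$$
By Step 1, $Y_1(s)-Y_2(s)\in\cI$ on a half line. Lemma \ref{L-Hardy}, used with the interval $(0,\eta)$, extends this to all $s$. A partition of unity then shows that $\int\check fY_1\,ds\in\cI$ for every $f\in C_c^\infty(\R)$. Letting $\check f$ tend to a Dirac mass, we get $Y_1(s)\in\cI$ for all $s$. Thus $G_\alpha(s)A$ is silent on $(0,\infty)$. $\Box$

In the rest of this section, $\psi\in\cQ$ is a unit vector and $\psi_t=e^{-itH}\psi$.

\begin{lemm}\label{L-number} For every finite orthonormal family $(h_i)$ in $\cD$:
$$\limsup_{t\to+\infty}\sum_i\Vert a(h_i)\psi_t\Vert^2\le K_0:=\Big(\sum_\alpha\Vert v_\alpha/\omega\Vert\Big)^2.$$
\end{lemm}

{\it Proof.} The functions $\check f$ with $f\in C_c^\infty(0,\infty)$ are dense in the space of $r\in L^1(\R)$ such that $\int r(s)e^{is\lambda}ds=0$ for all $\lambda\ge0$. By Lemma \ref{L-silent}, $\int r(s)G_\alpha(s)ds\in\cI$ for all such $r$. For $\omega>0$, the positive function:
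$$k_\omega(s)=\int_0^\infty\frac{\tau e^{-\tau\omega}}{\pi(s^2+\tau^2)}\,d\tau$$
satisfies $\int k_\omega(s)e^{is\lambda}ds=(\omega+|\lambda|)^{-1}$. In particular $\Vert k_\omega\Vert_{L^1}=1/\omega$. We may therefore take:
$$r(s)=i\,1_{s<0}\,c_\alpha^h(s)-\int\overline{h(\omega)}\cdot v_\alpha(\omega)\,k_\omega(s)\,d\omega.$$
Together with (\ref{apm}) at $t=0$ and Lemma \ref{L-asy}, this gives:
$$a(h)\psi_t=-\int\overline{h(\omega)}\cdot\xi_t(\omega)\,d\omega+o(1),\qquad\xi_t(\omega)=\sum_\alpha v_\alpha(\omega)\otimes\int k_\omega(s)G_\alpha(s)\psi_t\,ds.$$
Since $\int\Vert\xi_t(\omega)\Vert^2d\omega\le K_0$, the Lemma follows from Bessel's inequality. $\Box$

{\it End of the proof of Proposition \ref{mixing}.} Let $\fh_m\subset\cD$ be an increasing sequence of finite dimensional spaces whose union is dense for $\Vert\cdot\Vert_\omega$. Let $\cH_m$ be the tensor product of the Fock space over $\fh_m$ with $\cH_{sp}$, and let $\hat n_m$ be its number operator. The space $\cH_m$ is a tensor factor of $\cH$. Fix a sequence $t_k\to+\infty$.

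{\it The limit state.} The operator $\hat n_m$ has compact resolvent in $\cH_m$. By Lemma \ref{L-number}, we can pass to a subsequence along which, for each $m$, the reduced state of $\psi_{t_k}$ on $\cH_m$ converges in trace norm to a state $\varrho_m$. These states are compatible, and $\Tr(\varrho_m\hat n_m)$ increases to a limit at most $K_0$. Let $\eta_m$ be the distance from $\Tr(\varrho_m\hat n_m)$ to this limit.

For $m'>m$, the state $\varrho_{m'}$ has no photon in $\fh_{m'}\ominus\fh_m$ with probability at least $1-\eta_m$. Hence it is within $4\sqrt{\eta_m}$, in trace norm, of $\varrho_m$ extended by the vacuum. So the $\varrho_m$, extended by the vacuum, converge to a density matrix $\varrho_\infty$ on $\cH$, whose reduced states are the $\varrho_m$.

{\it Quasi-local operators.} Say that a bounded operator $X$ is quasi-local if it is the limit in $\cL(\cQ,\cH)$ of a sequence in $\bigcup_m\cL(\cH_m)$ which is bounded in $\cL(\cH)$. This sequence also converges strongly, and $\psi_t$ is bounded in $\cQ$. Therefore, for such $X$:
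\be\label{ql}\langle\psi_{t_k},X\psi_{t_k}\rangle\to\Tr(\varrho_\infty X),\qquad\Vert X\psi_{t_k}\Vert^2\to\Tr(\varrho_\infty X^\star X).\ee

We claim that $A$ and $A[f]$ are quasi-local for every monomial $A$. Indeed, $G_\alpha(t)=U(0,t)G_\alpha U(t,0)$, where $U(t,s)=e^{itH_{ph}}e^{-i(t-s)H}e^{-isH_{ph}}$. This propagator is uniformly bounded on $\cQ$, and its generator is $H_{mag}+\sum_\alpha\phi(e^{is\omega}v_\alpha)G_\alpha$. On a compact time interval, approximate $s\mapsto e^{is\omega}v_\alpha$ uniformly for $\Vert\cdot\Vert_\omega$ by step functions with values in $\fh_m$. The resulting propagator is unitary in $\cH_m$. By Duhamel's formula, it is close to $U(t,s)$ in $\cL(\cQ,\cH)$. A telescoping sum, with the exact factors kept on the right, then shows that $A$ is quasi-local. For $A[f]$, use Riemann sums and the Lipschitz property.

{\it Identification of the limit.} Let $\xi$ be an eigenvector of $\varrho_\infty$ with a nonzero eigenvalue. By (\ref{ql}) and Lemma \ref{L-silent}, $A[f]\xi=0$ for all monomials $A$ and all $f\in C_c^\infty(0,\infty)$. Time translates of monomials are monomials, so $A[f]$ vanishes on all the $e^{itH}\xi$, hence on all the $e^{itH}E_\Delta\xi$. Thus:
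$$E_{\Delta'}Ae^{itH}E_\Delta\xi=0\quad\hbox{if }\Delta-\Delta'\subset(0,\infty).$$
For fixed $\Delta$, the closed span of the vectors $Ae^{itH}E_\Delta\xi$ therefore lies in the spectral subspace $\{H\ge\min\Delta\}$. If $\min\Delta>E_0$, Lemma \ref{L-irr} forces this span to be $\{0\}$. Hence $H\xi=E_0\xi$, and a ground state exists.

If the ground state is unique, then $\varrho_\infty=|\Psi_{gs}\rangle\langle\Psi_{gs}|$ for every choice of $(t_k)$. By (\ref{ql}), $\langle\psi,A(t)\psi\rangle\to\langle\Psi_{gs},A\Psi_{gs}\rangle$. Polarization and density complete the proof. $\Box$

\section{Proof of Theorem \ref{T-princ}.}\label{s5}

We first write the reduced dynamics as a sum over lines joining two times (Proposition \ref{dyson}). We then cut time into long windows and resum the lines internal to each window. Most windows erase their input up to a small factor (Proposition \ref{window}), provided that a trace vanishes. This trace can be nonzero only below a line carrying the commutator $D$. The slowly decaying kernel $N$ costs only a constant per window, and the small factors compensate for it (Proposition \ref{estimate}).

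{\it Vertices and lines.} A {\it vertex} is one of the following maps on $\cL(\cH_{sp})$, attached to a time:
$$L_\alpha\rho=-i[G_\alpha,\rho],\qquad M_\alpha\rho=G_\alpha\rho+\rho G_\alpha.$$
Both have norm at most $2$ for the trace norm, also when they act on operators in $\cH$. Moreover $\Tr L_\alpha\rho=0$.

A {\it line} $\ell$ consists of two vertices at times $s<s'$, and its length is $|\ell|=s'-s$. The later vertex is always of the form $L_\alpha$. The earlier vertex is $L_{\alpha'}$ for an $N$-{\it line} and $M_{\alpha'}$ for a $D$-{\it line}. We give these lines the respective weights:
$$\nu(d\ell)=N_{\alpha\alpha'}(s'-s)\,ds\,ds',\qquad\nu(d\ell)=-D_{\alpha\alpha'}(s'-s)\,ds\,ds'.$$
Integrals with respect to $\nu$ include the sums over the indices and over the two kinds of lines.

Let $W=[u,u']$, and let $Y$ be a list of linear maps $Y_1,\dots,Y_q$ on $\cL(\cH_{sp})$ attached to times $u_1\le\dots\le u_q$ in $W$. With ${\cal U}_t\varrho=e^{-itH}\varrho\,e^{itH}$, set:
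\be\label{Lambda}\Lambda_W(Y)\rho=\Tr_{ph}\big({\cal U}_{u'-u_q}Y_q\,{\cal U}_{u_q-u_{q-1}}\cdots Y_1\,{\cal U}_{u_1-u}(\Pi_0\otimes\rho)\big).\ee
If $Y$ consists of $q'$ vertices and of any number of pulses, then $\Lambda_W(Y)$ has norm at most $2^{q'}$. We write $\Lambda^0_W$ for the same map with $g=0$. It is the time ordered product of the $Y_i$ and of free spin evolutions.

\begin{prop}\label{dyson} One has the absolutely convergent expansion:
$$\Lambda_W(Y)=\sum_{p\ge0}\frac1{p!}\int\Lambda^0_W(Y,\ell_1,\dots,\ell_p)\,\nu(d\ell_1)\cdots\nu(d\ell_p),$$
where the lines are contained in $W$ and their vertices are added to the list $Y$.
\end{prop}

{\it Proof.} Expand each unitary in (\ref{Lambda}) in its Dyson series and apply Wick's theorem. Consider the contraction of two fields at times $s<s'$, with indices $\alpha'$ and $\alpha$. By (\ref{ND}), it equals $(N-iD)_{\alpha\alpha'}(s'-s)$ if the earlier field multiplies $\Pi_0$ on the left, and the complex conjugate if it multiplies on the right. By cyclicity of the trace, it does not depend on the side of the later field. So the later time carries the map $L_\alpha$, and the earlier time carries:
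$$\rho\mapsto-i\big((N-iD)_{\alpha\alpha'}G_{\alpha'}\rho-(N+iD)_{\alpha\alpha'}\rho G_{\alpha'}\big)=N_{\alpha\alpha'}L_{\alpha'}\rho-D_{\alpha\alpha'}M_{\alpha'}\rho.$$
The series converges absolutely because $|\nu|$ has finite mass on the lines in $W$. $\Box$

\begin{prop}\label{window} Suppose that the ground state is unique. Given $m,r,\varepsilon>0$, there is $T_0>2r$ with the following property. Let $T\ge T_0$ and let $Y$ be a list of at most $m$ vertices. Assume that each of them lies in $[T-r,T]$, or else lies in $[0,r]$ and is of type $L$. If $\Tr\rho=0$, or if some vertex lies in $[0,r]$, then:
$$\Vert\Lambda_{[0,T]}(Y)\rho\Vert_1\le\varepsilon\Vert\rho\Vert_1.$$
\end{prop}

{\it Proof.} There are finitely many choices for the types and indices of the vertices, and we fix one. Let the early vertices be at times $u_i$ and the late ones at times $T-u_i'$, with $u_i,u_i'\in[0,r]$. For a spin observable $X$, we have:
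$$\Tr\big(X\Lambda_{[0,T]}(Y)\rho\big)=\Tr\big(A(T)\zeta\big).$$
Here $A\in\mathfrak A$ is built from $X$ and the $G_\alpha(-u'_i)$. The finite rank operator $\zeta$ is obtained from $\Pi_0\otimes\rho$ by applying the maps $-i[G_\alpha(u_i),\cdot\,]$. Neither depends on $T$, and the hypothesis gives $\Tr\zeta=0$. By Proposition \ref{mixing}, the expression tends to $0$ as $T\to\infty$.

This expression is a fixed linear combination of matrix elements of monomials between vectors $\Psi_0\otimes a$, which belong to $\cQ$. It is therefore Lipschitz in $(u_i,u_i')$, uniformly in $T$, and the convergence is uniform in these variables. It is also uniform for bounded $X$ and $\rho$, since $\cH_{sp}$ has finite dimension. $\Box$

We now set:
$$\mathsf n(s)=4\sum_{\alpha,\alpha'}|N_{\alpha\alpha'}(s)|,\quad\mathsf d(s)=4\sum_{\alpha,\alpha'}|D_{\alpha\alpha'}(s)|,\quad K=\int_0^\infty s\,(\mathsf n+\mathsf d)(s)\,ds.$$
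The constant $K$ is finite by Lemma \ref{L-J}. It need not be small. We fix $\varepsilon=e^{-K-2}$. By dominated convergence, we can choose $m\ge1$ and $r>0$ such that:
\be\label{mr}\int_0^\infty s\,\varepsilon^{-2/m-2\cdot1_{s>r}}\,(\mathsf n+\mathsf d)(s)\,ds\le K+\tfrac12.\ee
Let $T_0$ be given by Proposition \ref{window} for these $m,r,\varepsilon$.

\begin{prop}\label{estimate} Let $T\ge T_0$ and the integer $n\ge1$ satisfy:
\be\label{cond}\int_T^\infty s\,\mathsf d(s)\,\varepsilon^{-\min(s/T,\,n)}\,ds\le\tfrac12\varepsilon^4.\ee
Then, for all prepared states $\varrho_1,\varrho_2$ and all $t\ge nT$:
$$\Vert\Tr_{ph}{\cal U}_t\varrho_1-\Tr_{ph}{\cal U}_t\varrho_2\Vert_1\le4e^{K+1}e^{-n}.$$
\end{prop}

{\it Proof. Resummation.} Let $\varrho$ be prepared from $\Pi_0\otimes\rho$ at time $-t_0$. Introduce the windows:
$$W_0=[-t_0,0],\qquad W_k=[(k-1)T,kT]\quad(1\le k\le n),\qquad W_{n+1}=[nT,t].$$
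A line is called {\it crossing} if its two vertices lie in different windows. Apply Proposition \ref{dyson} on $[-t_0,t]$, with the list of pulses. The map $\Lambda^0$ factorizes over the windows. For a fixed set $\Gamma$ of crossing lines, we can thus sum over the other lines by applying Proposition \ref{dyson} in each window. This gives:
\be\label{resum}\Tr_{ph}{\cal U}_t\varrho=\sum_{p\ge0}\frac1{p!}\int\Lambda_{n+1}\Lambda_n\cdots\Lambda_1\Lambda_0\,\rho\ \nu(d\ell_1)\cdots\nu(d\ell_p).\ee
The integral is over sets $\Gamma=\{\ell_1,\dots,\ell_p\}$ of crossing lines. The map $\Lambda_k$ is (\ref{Lambda}) for $W_k$, with the vertices of $\Gamma$ lying in $W_k$ and, if $k=0$, with the pulses.

The terms with no vertex in $W_0$ add up to $\Tr_{ph}{\cal U}_t(\Pi_0\otimes\Tr_{ph}\varrho)$. So the difference to be estimated is a sum of three series:

-- two series (\ref{resum}) restricted to those $\Gamma$ having a vertex in $W_0$, with $\Vert\rho\Vert_1=1$;

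-- one series without the window $W_0$, with $\rho=\Tr_{ph}(\varrho_1-\varrho_2)$, so that $\Tr\rho=0$ and $\Vert\rho\Vert_1\le2$.

It suffices to bound each of them by $e^{K+1}e^{-n}\Vert\rho\Vert_1$.

{\it Good windows.} Fix $\Gamma$. For $1\le k\le n$, say that $W_k$ is good if:

(a) it contains at most $m$ vertices;

(b) it contains no vertex of a line longer than $r$;

(c) it does not lie between the two vertices of a $D$-line.

Let $W_k$ be good, and let $\rho_{k-1}$ be the matrix to which $\Lambda_k$ is applied. We claim that:
\be\label{gain}\Vert\Lambda_k\rho_{k-1}\Vert_1\le\varepsilon\Vert\rho_{k-1}\Vert_1.\ee
Each vertex in $W_k$ belongs to a crossing line of length at most $r$. Hence it is either the later vertex of its line, of type $L$ and within $r$ of the left end of $W_k$, or the earlier vertex of its line, within $r$ of the right end. If $W_k$ contains a later vertex, (\ref{gain}) follows from Proposition \ref{window}. Otherwise we must check that $\Tr\rho_{k-1}=0$.

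If no vertex precedes $W_k$, we are in the third series. Then $\Tr\rho=0$ and all the preceding maps preserve the trace. If some vertices precede $W_k$, consider the last of them. It cannot be of type $M$. Indeed, the other end of its $D$-line would lie neither before $W_k$ nor in $W_k$, contrary to (c). So it is of type $L$. It makes the trace vanish, and all the following operations up to $W_k$ preserve the trace. This proves (\ref{gain}).

{\it Summation.} The number of windows $W_1,\dots,W_n$ which are not good is at most $\sum_{\ell\in\Gamma}b(\ell)$, where:
$$b(\ell)=\frac2m+2\cdot1_{|\ell|>r}+1_{\ell\ {\rm is\ a}\ D\hbox{-}{\rm line}}\,1_{|\ell|\ge T}\,\min(|\ell|/T,n).$$
The three terms account for (a), (b) and (c). We use (\ref{gain}) in the good windows and the bound $2$ per vertex in the other ones. The integrand then has trace norm at most:
$$\Vert\rho\Vert_1\,\varepsilon^n\prod_{\ell\in\Gamma}4\,\varepsilon^{-b(\ell)}.$$
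Each series is therefore bounded by:
$$\Vert\rho\Vert_1\,\varepsilon^n\exp\Big(\int_{\rm crossing}4\,\varepsilon^{-b(\ell)}\,|\nu|(d\ell)\Big).$$
A crossing line covers one of the $n+1$ times $0,T,\dots,nT$. For the measure $4|\nu|$, the $N$-lines and the $D$-lines which cover a given time and have length in $ds$ have masses $s\,\mathsf n(s)ds$ and $s\,\mathsf d(s)ds$. By (\ref{mr}) and (\ref{cond}), the integral in the exponential is at most $(n+1)(K+1)$. Finally, $\varepsilon^ne^{(n+1)(K+1)}=e^{K+1}e^{-n}$. $\Box$

{\it End of the proof of Theorem \ref{T-princ}.} Let $\varrho_2$ be prepared without pulses from a fixed state $\Pi_0\otimes\rho$ at time $-t_0$, and let $t_0\to\infty$. By Proposition \ref{mixing}, $\Tr_{ph}{\cal U}_t\varrho_2\to\rho_{gs}$. Proposition \ref{estimate} thus gives:
$$\delta(t)\le4e^{K+1}e^{-n}\quad\hbox{whenever }T\ge T_0,\ t\ge nT\hbox{ and (\ref{cond}) holds.}$$

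Under (A), we have $\mathsf d(s)\le Ce^{-\kappa's}$ for some $\kappa'>0$. If $(K+2)/T\le\kappa'/2$, the left hand side of (\ref{cond}) is at most $C\int_T^\infty se^{-\kappa's/2}ds$. So a single large $T$ satisfies (\ref{cond}) for all $n$. Taking $n=\lfloor t/T\rfloor$, and using $\delta(t)\le2$ for $t<T$, we obtain (i) with $\gamma=1/T$.

For (ii) and (iii), take $n=\lfloor q\log t\rfloor$ and $T=t/n$. The left hand side of (\ref{cond}) is at most:
$$t^{q(K+2)}\int_{t/n}^\infty s\,\mathsf d(s)\,ds.$$
By Lemma \ref{L-J}, this tends to $0$ for every $q$ if $\chi$ is even, and for $q<2/(K+2)$ in all cases. Then $\delta(t)\le Ct^{-q}$ for large $t$. $\Box$

{\it Proof of Corollary \ref{response}.} By linearity we may assume that $Y$ is selfadjoint and unitary. Set $V_\pm=(I\pm iY)/\sqrt2$. Prepare a state from time $-t_0$ with the single pulse $V_\pm$ at time $0$, and let $t_0\to\infty$. Since $V_\pm^\star X(t)V_\pm\in\mathfrak A$, Proposition \ref{mixing} and Theorem \ref{T-princ} give, for $t\ge0$:
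$$|\langle\Psi_{gs},V_\pm^\star X(t)V_\pm\Psi_{gs}\rangle-\Tr(\rho_{gs}X)|\le C\Vert X\Vert e^{-\gamma t}.$$
The difference of the two operators $V_\pm^\star X(t)V_\pm$ is $i[X(t),Y]$. For $t<0$, exchange $X$ and $Y$ and use the stationarity of $\Psi_{gs}$.

Now let $\mu$ be the spectral measure in the statement, and let $\tilde\mu$ be its image under $\lambda\mapsto-\lambda$. The Fourier transform of $\mu-\tilde\mu$ is $\langle\Psi_{gs},[X(t),X]\Psi_{gs}\rangle$. Thus $\mu-\tilde\mu$ has an odd density, holomorphic for $|{\rm Im}\,z|<\gamma$. On $(0,\infty)$ this measure coincides with $\mu$. $\Box$

{\it Remark.} Theorem \ref{T-princ} also holds, at every nonzero coupling, for the usual spin-boson Hamiltonian $H_{ph}+\beta\sigma_1+\phi(v)\sigma_3$ with $\beta\neq0$ and spectral density $g^2\omega^3\chi(\omega)^2$, provided that $\chi$ has no zero on $[0,\infty)$. Its ground state is unique \cite{HH}. Lemma \ref{L-irr} holds with the single operator $G=\sigma_3$, because $H-\sigma_3H\sigma_3=2\beta\sigma_1$. Lemma \ref{L-silent} holds for the monomials in $\sigma_3(t)$, Step 2 being unnecessary since $O=(0,\infty)$. These monomials suffice to identify $\varrho_\infty$, and all products of time translated spin operators are still quasi-local. Section 5 is unchanged.

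\end{document}
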